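\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{Question*}{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\reg}{reg}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DC}{\mathcal D}
\newcommand{\UC}{\mathcal U}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}

\title[Sylvester rank functions over complete regular rings]{On Sylvester rank functions on polynomial rings over complete regular rings}
\author{Claude}
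\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a simple von Neumann regular ring which is complete with respect to a Sylvester rank function, and let $K$ be its center. We determine the Sylvester rank functions on the Ore extensions $R[t;\tau,\delta]$, for any automorphism $\tau$, and we prove that those on $R[t]$ and on $R[t^{\pm1};\tau]$ correspond bijectively to those on the center. This answers a question of Jaikin-Zapirain.

The result is sharp in the number of variables. If $A$ is a finitely generated commutative normal domain over $K$, then rank functions on $A$ extend uniquely to $R\otimes_KA$ for all such $R$ if and only if $A$ has Krull dimension at most one. The counterexamples come from two different rank functions on the tensor square of a free field.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Sylvester matrix rank function assigns a real number to every matrix over a ring, subject to the formal rules of the usual rank. P. Malcolmson \cite{Mal} introduced these functions to recast P.M. Cohn's theory: the integer-valued ones classify the epimorphisms to division rings. Real-valued ones arise from homomorphisms to simple artinian rings \cite{Sch} and to von Neumann regular rings, and they are a basic tool in the work on the Atiyah and L\"uck approximation conjectures \cite{JZa,JZb}. The rank functions on a ring $S$ form a compact convex set $\PP(S)$, which is known for rather few rings.

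A. Jaikin-Zapirain and D. L\'opez-\'Alvarez \cite{JL} computed $\PP(S)$ for Dedekind domains, for simple left noetherian rings and for skew Laurent polynomial rings over division rings. In the last case they showed that the rank functions on $S$ are in bijection with those on its center $Z(S)$ \cite[Theorem~5.8]{JL}. Their work was motivated by the following problem (\cite[Question~8.7]{JZb}, \cite[Question~1]{JL}). Let us call \emph{complete factor} a simple von Neumann regular ring $R$ which is complete in the metric $\rk(x-y)$ defined by a Sylvester rank function $\rk$. These are von Neumann's irreducible continuous rings.

\begin{Question*}
If $R$ is a complete factor, does each Sylvester rank function on $Z(R)[t]$ have exactly one extension to $R[t]$?
\end{Question*}

The answer is positive when $R$ is artinian \cite[Proposition~5.9]{JL}. In general, natural extensions of rank functions have been constructed in \cite{AOP,JZa,JiLi}, and the difficulty lies in uniqueness. Our first theorem answers the question, and extends \cite[Theorem~5.8]{JL} from division rings to all complete factors. The functions $\rk_0$ and $\rk_{\mf,k}$ are defined in Sections~\ref{sect:primary} and~\ref{sect:Ore}.

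\begin{main}\label{A}
Let $R$ be a complete factor, $\tau$ an automorphism of $R$ and $\delta$ a $\tau$-derivation.
\begin{enumerate}
\item[(i)] The extreme points of $\PP(R[t;\tau,\delta])$ are $\rk_0$ and the $\rk_{\mf,k}$, where $\mf$ is a non-zero maximal two-sided ideal and $k\ge1$. Every rank function is a countable convex combination of them in exactly one way.
\item[(ii)] If $S=R[t]$ or $S=R[t^{\pm1};\tau]$, then restriction is a convex-linear homeomorphism $\PP(S)\to\PP(Z(S))$.
\end{enumerate}
\end{main}

As a consequence we describe the extreme points of $\PP(\UC[t])$ for an arbitrary von Neumann regular ring $\UC$ (Corollary~\ref{coro:regular}).

It is natural to ask whether $Z(R)[t]$ can be replaced in the question by a polynomial ring in several variables, or by the coordinate ring of a variety. For normal varieties we find the exact range.

\begin{main}\label{B}
Let $K$ be a field and $A$ a finitely generated commutative normal domain over $K$. The restriction map $\PP(R\otimes_KA)\to\PP(A)$ is bijective for every complete factor $R$ with center $K$ if and only if $A$ has Krull dimension at most $1$.
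\end{main}

In higher dimension uniqueness already fails for a division ring.

\begin{main}\label{C}
Let $K$ be any field and let $\DC$ be the free field on ten generators over $K$, a division ring with center $K$. Then $\DC\otimes_K\DC$ has more than one Sylvester rank function, and some rank function on $K[x,y]$ has more than one extension to $\DC[x,y]$.
\end{main}

The proofs draw on several earlier ideas. The analysis of primary quotients and the computation of coefficients follow \cite[Sections~2, 3 and~5]{JL}. There, the remaining modules are handled by Stafford's lemma on generators of direct powers. Our substitute, Proposition~\ref{prop:key}, also uses direct powers but needs no chain condition. It is akin to von Neumann's theorem that algebraic elements are dense in a non-artinian complete factor (see \cite[Section~8]{Schn}), which we do not use. The matrices behind Theorem~\ref{C} come from folded Reed--Solomon codes, whose generic behavior was established by V. Guruswami and S. Kopparty \cite{GK} and by J. Brakensiek, Y. Chen, M. Dhar and Z. Zhang \cite{BCDZ}. The two rank functions reflect the contrast, familiar from Dyson's lemma \cite{Bom}, between interpolation in two variables with equal degrees and with very unequal degrees.

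Section~\ref{sect:prelim} collects what we need about complete factors, and Section~\ref{sect:primary} deals with quotients by powers of a maximal ideal. The two parts of Theorem~\ref{A} are proved in Sections~\ref{sect:Ore} and~\ref{sect:Laurent}. Section~\ref{sect:Dedekind} contains the positive half of Theorem~\ref{B}. Its negative half and Theorem~\ref{C} are proved in Section~\ref{sect:free}.

\section{Sylvester rank functions and complete factors}\label{sect:prelim}

Rings are unital, modules are left modules, and ideals are two-sided unless we say otherwise. A \emph{Sylvester matrix rank function} on $S$ is a non-negative function $\rk$ on matrices over $S$ which vanishes on zero matrices and satisfies $\rk(1)=1$, $\rk(XY)\le\min\{\rk X,\rk Y\}$ and
$$
\rk\begin{pmatrix}X&Z\\0&Y\end{pmatrix}\ \ge\ \rk\begin{pmatrix}X&0\\0&Y\end{pmatrix}=\rk X+\rk Y .
$$
The formula $\dim(S^m/S^nX)=m-\rk X$ identifies these functions with the \emph{Sylvester module rank functions} \cite[Proposition~1.3]{JL}. The latter are the non-negative functions on finitely presented modules which are additive on direct sums and satisfy $\dim S=1$ and $\dim M_3\le\dim M_2\le\dim M_1+\dim M_3$ whenever $M_1\to M_2\to M_3\to0$ is exact. We pass freely between $\rk$ and $\dim$, keeping the same decorations.

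We use three facts from \cite[Section~1]{JL}. For $a\in S$, the sequence $\rk(a^i)-\rk(a^{i+1})$ is non-increasing. The rank functions on the localization of $S$ at an Ore set of non-zero-divisors are the rank functions on $S$ which take the value $1$ on that set. Finally, the \emph{regular} rank functions, that is, those pulled back from von Neumann regular rings, form a closed convex subset $\PP_{\reg}(S)$ of $\PP(S)$.

Over a regular ring, finitely presented modules are projective, and their finitely generated submodules are direct summands \cite[Theorem~1.11]{Goo}. Hence kernels, images and finite intersections do not lead outside this class of modules. Moreover, every non-zero, non-negative additive function on the class is a multiple of a rank function.

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Given regular rings $\UC_n$ with rank functions $\rk_n$, we write $\prod_\omega\UC_n$ for the quotient of $\prod\UC_n$ by the elements on which $\lim_\omega\rk_n$ vanishes. It is a regular ring with a faithful rank function, so a square matrix of full rank over it is invertible. In this construction matrix rings always carry the normalized rank.

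Until the end of Section~\ref{sect:Dedekind}, $R$ is a complete factor and $K$ is its center, which is a field. The ring $R$ is left and right self-injective and has a unique rank function \cite[Theorem~19.7, Proposition~19.13 and Theorem~19.14]{Goo}. We denote the corresponding module rank function by $d$. It is positive on non-zero finitely generated projective modules. By uniqueness it is invariant under twisting by automorphisms of $R$, so dimensions of kernels and images of semilinear maps can be counted as usual.

\begin{lemm}\label{lemm:closure}
Let $P$ be a finitely generated projective $R$-module.
\begin{enumerate}
\item Every submodule $W$ of $P$ lies in a smallest finitely generated submodule $\overline W$, and $d(\overline W)$ is the supremum of $d(U)$ over the finitely generated $U\subseteq W$.
\item If a family of finitely generated submodules of $P$ is closed under finite intersections and has zero intersection, then it has members of arbitrarily small dimension.
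\end{enumerate}
\end{lemm}

\begin{proof}
We may take $P=R^n$. Suppose that $R^n=U_i\oplus C_i$, where the $U_i$ increase and the $C_i$ decrease. Either chain can be prescribed, and the other then chosen inductively. Let $e_i\in\Mat_n(R)$ be the projection onto $U_i$ along $C_i$. For $j\ge i$ we have $e_ie_j=e_je_i=e_i$ and $\rk(e_j-e_i)=d(U_j)-d(U_i)$. Thus the $e_i$ converge to an idempotent $e$. The module $R^ne$ contains all $U_i$ and has dimension $\sup d(U_i)$, while $R^n(1-e)$ lies in all $C_i$ and has dimension $\inf d(C_i)$.

For (1), choose $U_i\subseteq W$ with $d(U_i)$ tending to the supremum $w$, and put $\overline W=R^ne$. If $U\subseteq W$ is finitely generated, then $d(U+\overline W)\le d(U+U_i)+w-d(U_i)\le 2w-d(U_i)$ for all $i$, so $U\subseteq\overline W$. A finitely generated submodule containing $W$ meets $\overline W$ in dimension at least $w$, and hence contains it.

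For (2), choose the $C_i$ in the family with $d(C_i)$ tending to the infimum $c$, and put $C=R^n(1-e)$. Every member $U$ satisfies $d(U\cap C)\ge d(U\cap C_i)-d(C_i)+c\ge2c-d(C_i)$, so $C\subseteq U$. Therefore $C=0$ and $c=0$.
\end{proof}

\section{Primary quotients}\label{sect:primary}

In this section we treat the modules annihilated by a power of a maximal ideal. We begin with the residue rings.

\begin{lemm}\label{lemm:residue}
Let $T\supseteq R$ be a simple ring which is free of finite rank as a left $R$-module, and assume that $T\cong\Hom_R(T,R)$ as left $T$-modules. Then $T$ is regular and has a unique rank function $\dim_T$. If $Q$ is a finitely generated projective $T$-module and $g>n\dim_TQ$, then $Q^n$ is generated by $g$ elements.
\end{lemm}

\begin{proof}
As $R$ is left self-injective, so is $T$. A left self-injective ring is regular modulo its Jacobson radical \cite[Theorem~13.1]{Lam}, so the simple ring $T$ is regular. It has the rank function $d/d(T)$. Since $T$ has no non-trivial central idempotents, of any two finitely generated projective $T$-modules one is isomorphic to a direct summand of the other \cite[Theorem~9.14]{Goo}. Thus, if $\dim\in\PP(T)$ and $g>n\dim Q$, then $Q^n$ is a summand of $T^g$. This gives the last assertion. It also gives $\dim'Q\le\dim Q$ for every $\dim'\in\PP(T)$, and uniqueness follows by symmetry.
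\end{proof}

\begin{lemm}\label{lemm:Smith}
Let $T$ be a ring and $p\in T$ an element with $Tp=pT$ and $p^k=0$. Assume that $\overline T=T/Tp$ is regular and has a unique rank function. Then every finitely presented $T$-module has the form $\bigoplus_{i=1}^kQ_i/p^iQ_i$, with $Q_i$ finitely generated and projective. Every non-negative additive function $\lambda$ on finitely presented $T$-modules satisfies
$$
\lambda(Q_i/p^iQ_i)=\dim_{\overline T}(Q_i/pQ_i)\,\lambda(T/Tp^i).
$$
\end{lemm}

\begin{proof}
Since $Tp$ is nilpotent, the map $Q\mapsto Q/pQ$ is a bijection on isomorphism classes of finitely generated projective modules, and direct decompositions lift. So $Q\mapsto\lambda(Q/p^iQ)$ defines a non-negative additive function over $\overline T$. It is a multiple of $\dim_{\overline T}$, which proves the formula.

Let $U$ be a finitely generated submodule of such a module $Q$. Its image in $Q/pQ$ is a summand, so we can write $Q=Q'\oplus Q''$, where $Q'$ and $U$ have the same image. By Nakayama's lemma the projection $U\to Q'$ is onto. Replacing $Q'$ by the image of a section, we may assume that $Q'\subseteq U$. Then $U=Q'\oplus(U\cap Q'')$, and $U\cap Q''$ is a finitely generated submodule of $pQ''$. As $Tp=pT$, it equals $pU''$ for a finitely generated $U''\subseteq Q''$. Repeat the argument with $U''\subseteq Q''$. After $k$ steps we obtain $Q=Q_0\oplus\dots\oplus Q_k$ and $U=\bigoplus_{i<k}p^iQ_i$, and so $Q/U$ has the required form.
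\end{proof}

Let $S$ be a ring containing $R$. We call a maximal ideal $\mf$ of $S$ \emph{admissible} if $S/\mf$ satisfies the hypotheses of Lemma~\ref{lemm:residue} and the following hold for every $k\ge1$: the ideal $\mf^k$ is finitely generated as a left ideal, $T=S/\mf^k$ is a free left $R$-module of rank $k\,d(S/\mf)$, and $\mf/\mf^k=Tp=pT$ for some $p\in T$. In this case right multiplication gives a homomorphism $S\to\End_R(S/\mf^k)$, and hence a regular rank function $\rk_{\mf,k}$ on $S$, with
$$
\dim_{\mf,k}M=\frac{d(M/\mf^kM)}{d(S/\mf^k)}.
$$
Powers of distinct maximal ideals are comaximal. So, for admissible $\mf$ and $\nf$,
\begin{equation}\label{eq:values}
\dim_{\mf,k}(S/\mf^i)=\frac{\min\{i,k\}}{k},\qquad \dim_{\mf,k}(S/\nf^i)=0\quad\text{if }\nf\ne\mf .
\end{equation}

\begin{prop}\label{prop:bounded}
Let $\mf_1,\dots,\mf_r$ be distinct admissible ideals of $S$. If two rank functions agree on all the modules $S/\mf_j^i$, then they agree on every finitely presented module annihilated by $\bigcap_j\mf_j^k$ for some $k$.
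\end{prop}

\begin{proof}
Such a module $M$ is the direct sum of the $M/\mf_j^kM$, by the Chinese Remainder Theorem. Finitely presented $S/\mf_j^k$-modules are finitely presented over $S$, so Lemmas~\ref{lemm:residue} and~\ref{lemm:Smith} apply to each summand.
\end{proof}

\section{Ore extensions}\label{sect:Ore}

Throughout this section $S=R[t;\tau,\delta]$, where $tr=\tau(r)t+\delta(r)$ and $\tau$ is an automorphism. We write $S_N$ for the $R$-bimodule of polynomials of degree less than $N$. The powers of $t$ are a basis of $S$ over $R$ on both sides.

\subsection{Ideals and the generic rank function}

\begin{lemm}\label{lemm:ideals}
Every non-zero ideal of $S$ equals $Sp=pS$, where $p$ is a monic element of least degree in it. Every non-zero proper ideal is a product of powers of distinct maximal ideals, and is also the intersection of these powers. Every non-zero maximal ideal is admissible.
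\end{lemm}

\begin{proof}
Let $n$ be the least degree of a non-zero element of an ideal $I$. The coefficients of $t^n$ in $I\cap S_{n+1}$ form a non-zero ideal of $R$. So $I$ contains a monic $p$ of degree $n$, and division on either side gives $I=Sp=pS$.

If a non-zero ideal $I$ lies in a maximal ideal $\mf=Sp$, then $I=I'\mf$, where $I'=\{s:sp\in I\}$ is an ideal whose generator has smaller degree than that of $I$. By induction $I$ is a product of maximal ideals. Take $I=\mf\cap\nf$ with $\nf\ne\mf$ maximal. As $\nf$ is prime, we get $I'\subseteq\nf$, so $\mf\cap\nf=\nf\mf$. By symmetry $\mf$ and $\nf$ commute. For commuting comaximal ideals, products and intersections coincide.

Let $\mf=Sp$ be maximal, with $p$ monic of degree $n$. Then $\mf^k=Sp^k$, and $S/\mf^k$ is free of rank $kn$ over $R$. Identify $T=S/\mf$ with $S_n$, and let $\lambda:T\to R$ be the coefficient of $t^{n-1}$. Consider the $T$-linear map $T\to\Hom_R(T,R)$ which sends $y$ to $x\mapsto\lambda(xy)$. If $y=\sum_{j<n}t^jr_j$ and $i<n$, then $\lambda(t^iy)$ is the sum of $\tau^{n-1}(r_{n-1-i})$ and a function of the $r_j$ with $j>n-1-i$. Hence this map is bijective, and $\mf$ is admissible.
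\end{proof}

For $s\in S$, let $\theta_N(s)\in\End_R(S_N)=\Mat_N(R)$ be right multiplication by $s$ followed by deletion of the terms of degree at least $N$. Endomorphisms act here on the right. The map $\theta_N$ is additive, and $\theta_N(ss')-\theta_N(s)\theta_N(s')$ vanishes on $S_{N-\deg s}$. So we obtain a ring homomorphism $S\to\prod_\omega\Mat_N(R)$, as in \cite{AOP}, and a regular rank function $\rk_0$ on $S$. If the entries of $X\in\Mat_n(S)$ have degree at most $k$, then $\theta_N(X)$ agrees with $X$ on $S_{N-k}^n$. Therefore
\begin{equation}\label{eq:injective}
\rk_0X=n\quad\text{if } v\mapsto vX\text{ is injective on }S^n.
\end{equation}
In particular $\dim_0(S/I)=0$ for every non-zero ideal $I$.

\subsection{Finite modules}

We call an $S$-module \emph{finite} if it is finitely generated and projective over $R$. Given a finitely generated projective $R$-module $P$ and a finitely generated $R$-submodule $L$ of $S_2\otimes_RP$, put
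$$
M(P,L)=(S\otimes_RP)/SL.
$$
If $M$ is finite, then $\Gamma=\{t\otimes y-1\otimes ty:y\in M\}$ is such a submodule for $P=M$, and $M\cong M(P,\Gamma)$. Hence finite modules are finitely presented.

Let $\dim\in\PP(S)$. Since $R$ has only one rank function, $\dim(S\otimes_RP)=d(P)$. Thus, if $M$ is finitely presented and $M'$ is its quotient by the $S$-submodule generated by an $R$-linear image of $P$, then
\begin{equation}\label{eq:lipschitz}
\dim M-d(P)\le\dim M'\le\dim M .
\end{equation}

If $W$ is an $S$-submodule of a finite module $M$, then so is the module $\overline W$ of Lemma~\ref{lemm:closure}. Indeed, $y\mapsto ty+\overline W$ is a $\tau$-semilinear map $\overline W\to M/\overline W$. Its kernel is finitely generated and contains $W$, so it is all of $\overline W$.

The next proposition is the step where the completeness of $R$ matters most.

\begin{prop}\label{prop:key}
Let $\dim\in\PP(S)$, let $M$ be a finite module and let $N\ge1$. There is a finite quotient $M'$ of $M$ with non-zero annihilator such that $\dim M\le\dim M'+d(M)/N$.
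\end{prop}

\begin{proof}
Call a finite submodule $U$ of $M$ \emph{good} if
$$
\dim M-\dim(M/U)\le d(U)/N.
$$
The zero submodule is good. If $U\subseteq U'$ are finite, then \eqref{eq:lipschitz} gives $\dim(M/U)-\dim(M/U')\le d(U')-d(U)$. It follows from Lemma~\ref{lemm:closure}(1) that $\overline W$ is good whenever $W$ is the union of a chain of good submodules. Hence there is a maximal good submodule $U$. Put $M'=M/U$. This module satisfies the required inequality and has no non-zero good submodule of its own. Suppose, for a contradiction, that its annihilator is zero.

For $n\ge1$ and $x\in(M')^n$, consider the kernel of the $R$-linear map $S_{N+1}\to(M')^n$, $s\mapsto sx$. These kernels form a family which is closed under finite intersections and has zero intersection. By Lemma~\ref{lemm:closure}(2), we can choose $n$ and $x$ with $d(S_{N+1}x)\ge N$. Let $W=\overline{Sx}$, so that $d(W)\ge N$. As an $S$-module, $W$ is generated by $x$ together with an $R$-submodule of arbitrarily small dimension. So \eqref{eq:lipschitz} gives
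$$
\dim((M')^n/W)\ge n\dim M'-1.
$$
Let $W_i\subseteq M'$ consist of the $i$th coordinates of those elements of $W$ whose later coordinates vanish. The $W_i$ are finite submodules, $\sum_id(W_i)=d(W)$, and $(M')^n/W$ has a filtration with factors $M'/W_i$. Consequently,
$$
\sum_{i=1}^n\bigl(\dim M'-\dim(M'/W_i)\bigr)\le1\le\sum_{i=1}^n d(W_i)/N .
$$
The indices with $W_i=0$ contribute nothing to either sum, and some $W_i$ is non-zero. Hence some non-zero $W_i$ is a good submodule of $M'$, a contradiction.
\end{proof}

\subsection{The general case}

We reduce arbitrary finitely presented modules to finite ones by an approximate version of Kronecker's reduction of matrix pencils.

\begin{prop}\label{prop:pencil}
Let $M$ be a finitely presented $S$-module and $\varepsilon>0$. There are a finitely generated projective $R$-module $E$ and a finite $S$-module $M'$ such that $|\dim M-d(E)-\dim M'|\le\varepsilon$ for every $\dim\in\PP(S)$.
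\end{prop}

\begin{proof}
Write $M=S^m/S^nX$, where the entries of $X$ have degree at most $k$ and $k\ge1$. Put $P=S_k^m$. The multiplication map $S\otimes_RP\to S^m$ is onto, and its kernel is generated by the elements $t\otimes y-1\otimes ty$ with $y\in S_{k-1}^m$. Each row of $X$ has the form $ty+z$ with $y,z\in P$. Hence $M\cong M(P,L)$ for some $L$.

Every element of $S_2\otimes_RP$ is uniquely of the form $t\otimes y+1\otimes z$, and the map $a$ which sends it to $y$ is $\tau^{-1}$-semilinear. Put $L_0=L\cap\ker a$ and $P_1=a(L)$, and write $P=P_1\oplus Q$. We can simplify the presentation in two ways.

First, $L_0\subseteq1\otimes P$. We may replace $P$ by $P/L_0$, and $L$ by its image, without changing $M$. This lowers $d(P)$ by $d(L_0)$.

Second, the projection $S\otimes_RP\to S\otimes_RQ$ maps $L$ onto a submodule $Q'$ of $1\otimes Q$. Write $Q=Q'\oplus Q''$ and $L=L'\oplus L''$, where $L'$ is the kernel of $L\to Q'$. Then $L'\subseteq S_2\otimes_RP_1$ and $L''$ maps isomorphically onto $Q'$, so
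$$
S\otimes_RP=(S\otimes_RP_1)\oplus SL''\oplus(S\otimes_RQ'').
$$
Hence $M\cong M(P_1,L')\oplus(S\otimes_RQ'')$. Passing to the first summand lowers $d(P)$ by $d(Q)$.

We perform one of these steps as long as $d(L_0)>\varepsilon$ or $d(Q)>\varepsilon$. The process stops, and it leaves us with $M\cong M(P,L)\oplus(S\otimes_RE)$, where $d(L_0)\le\varepsilon$ and $d(Q)\le\varepsilon$.

Write $L=L_0\oplus L_1$, and choose a submodule $L_2$ of $S_2\otimes_RP$ which $a$ maps bijectively onto $Q$. Then $a$ maps $L^*=L_1\oplus L_2$ bijectively onto $P$. For $y\in P$, define $t\cdot y$ by $t\otimes y-1\otimes(t\cdot y)\in L^*$. Since $L^*$ is an $R$-submodule, $t\cdot(ry)=\tau(r)(t\cdot y)+\delta(r)y$. Thus $P$ becomes a finite $S$-module, isomorphic to $M'=M(P,L^*)$. By \eqref{eq:lipschitz}, both $\dim M(P,L)$ and $\dim M'$ lie between $\dim M(P,L_1)-\varepsilon$ and $\dim M(P,L_1)$.
\end{proof}

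We can now prove Theorem~\ref{A}(i). In the statement $\mf$ runs over the non-zero maximal ideals of $S$. There are none if $S$ is simple.

\begin{theo}\label{theo:Ore}
Let $\dim\in\PP(S)$, and put $h_\mf(i)=\dim(S/\mf^i)$ for $i\ge0$. There is exactly one way of writing
$$
\dim=c_0\dim_0+\sum_{\mf}\sum_{k\ge1}c_{\mf,k}\dim_{\mf,k}
$$
with non-negative coefficients of sum $1$. It is given by
\begin{equation}\label{eq:coefficients}
c_{\mf,k}=k\bigl(2h_\mf(k)-h_\mf(k-1)-h_\mf(k+1)\bigr).
\end{equation}
In particular, $\dim_0$ and the $\dim_{\mf,k}$ are the extreme points of $\PP(S)$, and $\PP(S)=\PP_{\reg}(S)$.
\end{theo}

\begin{proof}
By \eqref{eq:values} and \eqref{eq:injective}, any such expression gives
\begin{equation}\label{eq:h}
h_\mf(i)=\sum_kc_{\mf,k}\frac{\min\{i,k\}}k .
\end{equation}
Taking second differences we obtain \eqref{eq:coefficients}, which proves uniqueness.

Conversely, define $c_{\mf,k}$ by \eqref{eq:coefficients}. If $\mf=Sp$, then $h_\mf(i)=1-\rk(p^i)$. So the differences $b_i=h_\mf(i+1)-h_\mf(i)$ are non-increasing and tend to $0$, and $c_{\mf,k}=k(b_{k-1}-b_k)\ge0$. Summation gives \eqref{eq:h}, and letting $i\to\infty$ gives $\sum_kc_{\mf,k}=\lim_ih_\mf(i)$. For any finite set of maximal ideals, $\sum_\mf h_\mf(i)=\dim(S/\bigcap_\mf\mf^i)\le1$. Hence $\sum_{\mf,k}c_{\mf,k}\le1$, and we let $c_0$ be the remainder. The resulting convex combination $\dim'$ is a regular rank function which agrees with $\dim$ on every $S/\mf^i$.

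By Lemma~\ref{lemm:ideals} and Proposition~\ref{prop:bounded}, $\dim$ and $\dim'$ agree on all finitely presented modules with non-zero annihilator. If $M$ is finite and $M'$ is as in Proposition~\ref{prop:key}, then
$$
\dim M\le\dim M'+d(M)/N=\dim'M'+d(M)/N\le\dim'M+d(M)/N .
$$
As $N$ is arbitrary and the roles of $\dim$ and $\dim'$ can be exchanged, they agree on finite modules. By Proposition~\ref{prop:pencil}, they are equal.
\end{proof}

\section{Polynomials and skew Laurent polynomials}\label{sect:Laurent}

We now compare $\PP(S)$ with $\PP(Z(S))$ and prove Theorem~\ref{A}(ii). Restriction is continuous and convex-linear, and both spaces are compact, so only bijectivity is at stake.

\begin{theo}\label{theo:center}
If $S=R[t]$ or $S=R[t^{\pm1};\tau]$, then every rank function on $Z(S)$ has exactly one extension to $S$.
\end{theo}

\begin{proof}
Let $S=R[t]$, and let $p$ be the monic generator of a non-zero ideal. For $r\in R$, the element $rp-pr$ of this ideal has smaller degree than $p$, so it is zero. Thus $p\in K[t]=Z(S)$, and the maximal ideals of $S$ and of $K[t]$ have the same monic generators. Theorem~\ref{theo:Ore} applies to both rings. In both, the coefficients \eqref{eq:coefficients} are computed by the same formula from the numbers $1-\rk(p^i)$. So restriction preserves the coefficients, and is bijective.

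Now let $S=R[t^{\pm1};\tau]$, $S^+=R[t;\tau]$ and $Z=Z(S)$. The rank functions on $S$ are those on $S^+$ with $\rk(t)=1$. By Theorem~\ref{theo:Ore}, they are the convex combinations of $\rk_0$ and the $\rk_{\mf,k}$ with $\mf\ne S^+t$.

Each such $\mf$ has a central generator, by the argument of \cite[Lemma~5.3]{JL}. Indeed, let $p$ be its monic generator, of degree $n$. Its constant term $p_0$ is non-zero, and $pr=\tau^n(r)p$ gives $p_0R=Rp_0$. Since $R$ is simple, $p_0$ is a unit. Put $q=p_0^{-1}p$, and let $\tau$ act on the coefficients of polynomials. As $t$ is a unit modulo $\mf$, the elements $rq-qr$ and $\tau(q)-q=(tq-qt)t^{-1}$ lie in $\mf$. Each has the form $yt$ with $\deg y<n$. Then $y\in\mf$, so $y=0$, and $q$ is central. Moreover $S/Sq\cong S^+/\mf$. By Lemma~\ref{lemm:ideals}, every ideal of $S$ has a central generator, and the non-zero maximal ideals of $S$ are the $S\mf$ with $\mf\ne S^+t$.

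The ring $Z$ is graded by the degree in $t$. If $at^i\in Z$ is non-zero, then $aR=Ra$, so $a$ is a unit. Hence $Z$ is either the fixed field $K^\tau$ or a Laurent polynomial ring $K^\tau[s^{\pm1}]$. Its non-zero elements are non-zero-divisors in $S$, so $Sq\cap Z=Zq$ for $q\in Z$. Therefore $Zq\mapsto Sq$ is an order-preserving bijection between the ideals of $Z$ and those of $S$. If $Z$ is a field, both $\PP(S)$ and $\PP(Z)$ are points. Otherwise, the description of $\PP(S)$ above applies to $Z$ as well. The coefficients are again computed in both rings from the numbers $1-\rk(q^i)$, and restriction is bijective.
\end{proof}

The hypotheses of simplicity and completeness can now be removed, at the price of passing to completions. Let $\UC$ be a regular ring and $\rk\in\PP(\UC)$. The Hausdorff completion $\UC_{\rk}$ of $\UC$ with respect to $\rk$ is regular. It is a complete factor if $\rk$ is extreme, and it has a non-trivial central idempotent otherwise \cite[Theorem~19.7, Proposition~19.13 and Theorem~19.14]{Goo}.

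\begin{coro}\label{coro:regular}
Let $\UC$ be any von Neumann regular ring. The extreme points of $\PP(\UC[t])$ are in bijection with the pairs formed by an extreme point $\rk$ of $\PP(\UC)$ and an extreme point of $\PP(Z(\UC_{\rk})[t])$. Moreover, $\PP(\UC[t])=\PP_{\reg}(\UC[t])$.
\end{coro}

\begin{proof}
Let $\rho\in\PP(\UC[t])$ restrict to $\rk$ on $\UC$. Then $|\rho(X)-\rho(X')|$ is at most the sum of the ranks of the coefficients of the entries of $X-X'$. So $\rho$ extends uniquely to a rank function on $\UC_{\rk}[t]$ which restricts to $\rk$ on $\UC_{\rk}$.

If $\rk$ is not extreme, take a non-trivial central idempotent $e$ of $\UC_{\rk}$. Then $\rho$ is a proper convex combination of the rank functions $\rho(eX)/\rk(e)$ and $\rho((1-e)X)/\rk(1-e)$. These differ on $e$, and so by continuity they differ on $\UC$. Thus $\rho$ is not extreme.

If $\rk$ is extreme, its extensions to $\UC[t]$ form a face of $\PP(\UC[t])$. We have identified this face with $\PP(\UC_{\rk}[t])$, and Theorem~\ref{theo:center} identifies it with $\PP(Z(\UC_{\rk})[t])$. Its elements are regular by Theorem~\ref{theo:Ore}, so the last assertion follows from the Krein--Milman theorem.
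\end{proof}

\section{Dedekind domains}\label{sect:Dedekind}

In this section we prove the positive half of Theorem~\ref{B}. If $L$ is a finite field extension of $K$, then $R\otimes_KL$ is simple. It satisfies the hypotheses of Lemma~\ref{lemm:residue}, because $\Hom_K(L,K)\cong L$. This settles Krull dimension $0$.

From now on $A$ is a Dedekind domain which is finitely generated over $K$ and is not a field, and $S=R\otimes_KA$. By the previous remark, $\mf S$ is admissible for every maximal ideal $\mf$ of $A$. We write $\dim_{\mf,k}$ for the corresponding rank functions on $S$. They extend the rank functions on $A$ with the same name in \cite[Section~3]{JL}.

We first consider the rank functions which are \emph{generic} on $A$, meaning that $\rk(f)=1$ for every non-zero $f\in A$.

\begin{prop}\label{prop:generic}
At most one rank function on $S$ is generic on $A$.
\end{prop}

\begin{proof}
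By Noether normalization, $A$ is free of some finite rank $e$ over a subring $K[t]$. Then $S$ has a central basis of $e$ elements over $R[t]$, and an $S$-module is finitely presented over $S$ if and only if it is so over $R[t]$. For such a module put $\Delta(M)=\frac1e\dim_0M$, where $\dim_0\in\PP(R[t])$ is as in Section~\ref{sect:Ore}, and put $\widetilde M=S\otimes_{R[t]}M$. Let $\dim\in\PP(S)$ be generic on $A$. By Theorem~\ref{theo:center} it restricts to $\dim_0$ on $R[t]$, so
\begin{equation}\label{eq:induced}
\dim M\le\dim\widetilde M=e\Delta(M).
\end{equation}
We show in three steps that $\dim=\Delta$.

First, we claim that $\dim M\le\dim_{\mf,k}M$ for all $\mf$ and $k$. Take $\pi\in\mf\setminus\mf^2$ and write $M/\mf^kM=\bigoplus_{i\le k}Q_i/\pi^iQ_i$ as in Lemma~\ref{lemm:Smith}. That lemma also gives
$$
\alpha:=\dim_{S/\mf S}(Q_k/\pi Q_k)\le\dim_{\mf,k}M.
$$
Fix $n$ and put $g=\lfloor n\alpha\rfloor+1$. By Lemma~\ref{lemm:residue} and Nakayama's lemma, $Q_k^n$ has $g$ generators. Lift them to $M^n$, and let $C$ be the quotient of $M^n$ by the submodule which the lifts generate. Then $\pi^{k-1}C\subseteq\mf^kC$. So $C$ is a quotient of $S^m/S^mY$ for a square matrix $Y$ with $Y\equiv\pi^{k-1}I_m$ modulo $\mf^kS$. If $v\in\mf^jS^m\setminus\mf^{j+1}S^m$, then $vY\equiv\pi^{k-1}v\not\equiv0$ modulo $\mf^{j+k}S^m$. Since $\bigcap_j\mf^jS=0$, the map $v\mapsto vY$ is injective. By \eqref{eq:injective}, applied over $R[t]$, we have $\Delta(C)=0$, and \eqref{eq:induced} gives $\dim C=0$. Hence $n\dim M\le g$, and the claim follows as $n\to\infty$.

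Second, factor $t^kA$ into prime powers. This shows that $M\mapsto d(M/t^kM)/(ek)$ is a convex combination of some of the $\dim_{\mf,j}$. By the claim, $\dim M\le d(M/t^kM)/(ek)$. The rank functions $M\mapsto d(M/t^kM)/k$ on $R[t]$ converge to $\dim_0$, because each of their limit points is generic on $K[t]$. Therefore $\dim\le\Delta$.

Third, let $M'$ be the kernel of the multiplication map $\widetilde M\to M$. Over $R[t]$ this map splits and $\widetilde M\cong M^e$. So $M'$ is finitely presented and $\Delta(M')=(e-1)\Delta(M)$. Then
$$
e\Delta(M)=\dim\widetilde M\le\dim M+\dim M'\le\dim M+(e-1)\Delta(M),
$$
which gives $\dim\ge\Delta$.
\end{proof}

The following form of Fitting's decomposition separates a rank function into a generic part and a torsion part.

\begin{lemm}\label{lemm:Fitting}
Let $\rk$ be a rank function on any ring, $f$ a central element and $X$ a matrix with $m$ columns. Then
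$$
m\rk(f^2)\le\rk\begin{pmatrix}X\\fI_m\end{pmatrix}+\rk(fX)-\rk X\le m\rk(f).
$$
\end{lemm}

\begin{proof}
Write $f$ for $fI_m$. Column operations, followed by row operations and by the deletion or addition of a dependent block row, give
\begin{gather*}
\rk\begin{pmatrix}X&0\\f&0\\0&fX\end{pmatrix}=\rk\begin{pmatrix}X&fX\\f&f^2\\0&-fX\end{pmatrix}\ge\rk\begin{pmatrix}X&0\\f&f^2\end{pmatrix},\\
\rk\begin{pmatrix}X&0\\0&f\end{pmatrix}=\rk\begin{pmatrix}X&X\\f&0\end{pmatrix}=\rk\begin{pmatrix}X&X\\f&0\\0&fX\end{pmatrix}.
\end{gather*}
In each line the last matrix is block triangular, and the two inequalities follow.
\end{proof}

\begin{theo}\label{theo:Dedekind}
The restriction map $\PP(R\otimes_KA)\to\PP(A)$ is bijective.
\end{theo}

\begin{proof}
The image is compact and convex, and contains every $\dim_{\mf,k}$. Letting $k\to\infty$, we see that it contains the rank function of the field of fractions of $A$. By \cite[Theorem~3.5]{JL}, every rank function on $A$ is a countable convex combination of these. So the map is onto.

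Let $\rk\in\PP(S)$, and direct $A\setminus\{0\}$ by divisibility. Put $\rk_\infty X=\lim_f\rk(fX)$ and $c=\lim_f\rk(f)$, both limits being non-increasing. The function $\rk_\infty$ satisfies the axioms of a rank function, except that it takes the value $c$ on every non-zero element of $A$. So it is zero if $c=0$, and otherwise $\rk_\infty/c$ is generic on $A$. By Proposition~\ref{prop:generic}, $\rk_\infty$ depends only on $c$.

If $M=S^m/S^nX$, then Lemma~\ref{lemm:Fitting} gives
$$
\dim M=\lim_f\dim(M/fM)+mc-\rk_\infty X.
$$
The restriction of $\rk$ to $A$ determines $c$ and the numbers $\dim(S/\mf^iS)$. By Proposition~\ref{prop:bounded}, it also determines each $\dim(M/fM)$. Hence it determines $\dim M$.
\end{proof}

\section{Free fields and polynomials in several variables}\label{sect:free}

In this section $K$ is an arbitrary field, and matrices over fields act on columns. Let $K\langle y\rangle$ be the free algebra on the ten generators $y_{ij}$ with $5\le i\le9$ and $j\in\{2,3\}$. The \emph{free field} $\DC$ is obtained from $K\langle y\rangle$ by universally inverting all full matrices, and it is a division ring with center $K$ \cite[Chapter~7]{Coh2}. We use the Amitsur--Cohn description of its rank function (see \cite[Chapter~6]{Coh1} and \cite{DM}). If $F\supseteq K$ is an infinite field and $B$ is a matrix over $K\langle y\rangle$, then
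\begin{equation}\label{eq:Amitsur}
\rk_\DC B=\sup\bigl\{\tfrac1m\rk_FB(Y):m\ge1,\ Y\in\Mat_m(F)^{10}\bigr\}.
\end{equation}

\subsection{An interpolation model of the free field}

Let $F=K(q)$, with $q$ transcendental, and put $a_l=(1+q)^l$ for $1\le l\le9$. The elements $a_lq^j$ are pairwise distinct. Let $V_m$ be the space of polynomials in $F[s]$ of degree less than $3m$, and define
$$
\ev_l:V_m\to F^m,\qquad f\mapsto\bigl(f(a_lq^j)\bigr)_{0\le j<m}.
$$
Any three of these nine maps together give an isomorphism $V_m\to F^{3m}$.

Given a finite-dimensional $F$-space $U$ and linear maps $\pi_l:U\to U_l$ for $1\le l\le9$, put
$$
\mu=\max_{U'\subseteq U}\Bigl(3\dim_FU'-\sum_l\dim_F\pi_l(U')\Bigr).
$$
Let $V$ have dimension $3m$ and let $e_l:V\to F^m$ be any nine linear maps. Restricting to $U'\otimes V$ and counting dimensions, we get
\begin{equation}\label{eq:lower}
\dim_F\bigcap_l\ker(\pi_l\otimes e_l)\ge m\mu .
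\end{equation}
The maps $\ev_l$ attain this bound up to a constant. This is a quantitative form of the generic behavior of folded Reed--Solomon codes \cite{GK,BCDZ}. A formula of the same kind for general representations of quivers is due to W. Crawley-Boevey \cite{CB}. We give a direct proof.

\begin{lemm}\label{lemm:interpolation}
If $m>u=\dim_FU$, then $\dim_F\bigcap_l\ker(\pi_l\otimes\ev_l)\le m\mu+9u^2$.
\end{lemm}

\begin{proof}
For $0\le r\le u+1$, let $H_r$ be the space of $U$-valued polynomials $f$ of degree less than $3m$ such that
\begin{equation}\label{eq:conditions}
\pi_l\bigl(f(a_lq^j)\bigr)=0\qquad(1\le l\le9,\ 0\le j<m-r).
\end{equation}
We have to bound $\dim_FH_0$. If $f\in H_r$, then both $f(s)$ and $f(qs)$ lie in $H_{r+1}$. Let $E_r$ be the $F(s)$-span of $H_r$ in $U\otimes F(s)$. These spaces increase with $r$, so $E_r=E_{r+1}$ for some $r\le u$. Then $E_r$ is invariant under the substitution $s\mapsto qs$, which therefore fixes its basis in reduced echelon form. As $q$ is not a root of unity, the rational functions fixed by this substitution are constant. Hence $E_r=U'\otimes F(s)$ for a subspace $U'$ of $U$.

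Let $\Lambda$ be the $F[s]$-module of all $U'$-valued polynomials satisfying \eqref{eq:conditions}. Its codimension in $U'\otimes F[s]$ is $c=(m-r)\sum_l\dim_F\pi_l(U')$. Choose a basis $f_1,\dots,f_{u'}$ of $\Lambda$ with the least sum of degrees, where $u'=\dim_FU'$. The leading coefficients of the $f_i$ are then linearly independent. Consequently $\sum\deg f_i=\deg\det(f_1,\dots,f_{u'})=c$, and $\deg\sum g_if_i=\max(\deg g_i+\deg f_i)$ for $g_i\in F[s]$. The space $H_r$ consists of the elements of $\Lambda$ of degree less than $3m$, and it spans $E_r$. So every $f_i$ has degree less than $3m$, and
$$
\dim_FH_0\le\dim_FH_r=\sum_i(3m-\deg f_i)=3mu'-c\le m\mu+9u^2.\qedhere
$$
\end{proof}

Write $\ev_l=\sum_{j=1}^3X_{lj}\ev_j$ with $X_{lj}\in\Mat_m(F)$. For $l\ge4$ the matrices $X_{lj}$ are invertible, since any three of the $\ev_l$ are jointly injective. We may compose each $\ev_l$ with an automorphism $g_l$ of $F^m$. This changes none of the kernels considered in this section, and it replaces $X_{lj}$ by $g_lX_{lj}g_j^{-1}$. Taking $g_1=I$, $g_l=X_{l1}^{-1}$ for $l\ge4$, and $g_j=g_4X_{4j}$ for $j=2,3$, we may assume that $X_{l1}=I$ for $l\ge4$ and $X_{4j}=I$ for all $j$.

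Accordingly, we extend the notation for the generators by putting $y_{l1}=y_{4j}=1$ for $l\ge4$ and $j\le3$, and by letting $y_{lj}$ be the Kronecker delta for $l,j\le3$. Let $X^{(m)}$ be the tuple of the ten remaining matrices, so that $y_{lj}$ takes the value $X_{lj}$ at $X^{(m)}$ for all $l$ and $j$.

\begin{prop}\label{prop:model}
For every matrix $B$ over $K\langle y\rangle$ we have $\lim_m\frac1m\rk_FB(X^{(m)})=\rk_\DC B$. Hence evaluation at the tuples $X^{(m)}$ extends to a homomorphism $\DC\to\UC:=\prod_\omega\Mat_m(F)$.
\end{prop}

\begin{proof}
By Higman's linearization, the block sum of $B$ and a suitable identity matrix is equivalent over $K\langle y\rangle$ to a matrix of degree at most one. So we may assume that $B=B_0+\sum B_{ij}y_{ij}$, with $B_0$ and the $B_{ij}$ of size $a\times b$ over $K$.

Put $U=C_1\oplus C_2\oplus C_3$, where $C_1=F^b\oplus(F^a)^5$ has coordinates $v_1,w_5,\dots,w_9$, and $C_2=C_3=F^b$ have coordinates $v_2$ and $v_3$. For $j\le3$ let $\pi_j$ be the projection $U\to U/C_j$, and let
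$$
\pi_4=\Bigl(v_2-v_1,\ v_3-v_1,\ B_0v_1+\sum_iw_i\Bigr),\qquad\pi_i=w_i-B_{i2}v_2-B_{i3}v_3\quad(i\ge5).
$$
Given any $Y\in\Mat_m(F)^{10}$, define $e_l:(F^m)^3\to F^m$ by the block row $(Y_{l1},Y_{l2},Y_{l3})$, where $Y_{lj}$ is the value of $y_{lj}$ at $Y$. An element of $U\otimes(F^m)^3$ is a triple $(z_1,z_2,z_3)$ of elements of $U\otimes F^m$. It is killed by $\pi_j\otimes e_j$, for $j\le 3$, exactly when $z_j\in C_j\otimes F^m$. In coordinates, the other six conditions then read
$$
v_1=v_2=v_3,\qquad(B_0\otimes I)v_1+\sum_iw_i=0,\qquad w_i=\sum_{j=2,3}(B_{ij}\otimes Y_{ij})v_j .
$$
Thus $\bigcap_l\ker(\pi_l\otimes e_l)\cong\ker B(Y)$. By \eqref{eq:lower}, $\frac1m\rk_FB(Y)\le b-\mu$ for every $m$ and $Y$. By Lemma~\ref{lemm:interpolation}, $\frac1m\rk_FB(X^{(m)})$ tends to $b-\mu$. The first assertion now follows from \eqref{eq:Amitsur}. In particular, full matrices become invertible over $\UC$, which gives the second.
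\end{proof}

\subsection{Two rank functions on the tensor square}

Consider the regular rings
$$
\UC_1=\prod\nolimits_\omega\bigl(\Mat_m(F)\otimes_F\Mat_m(F)\bigr),\qquad\UC_2=\prod\nolimits_\omega\bigl(\UC\otimes_F\Mat_n(F)\bigr).
$$
The two tensor factors give two rank-preserving maps from $\UC$ to $\UC_1$ with commuting images, and likewise for $\UC_2$. By Proposition~\ref{prop:model} we obtain homomorphisms $\DC\otimes_K\DC\to\UC_i$, and so regular rank functions $\rho_1$ and $\rho_2$ on $\DC\otimes_K\DC$. For a matrix $T$ over $K\langle y\rangle\otimes_KK\langle y\rangle$, they are given by
$$
\rho_1(T)=\lim_{m\to\omega}\frac{\rk_FT(X^{(m)},X^{(m)})}{m^2},\qquad\rho_2(T)=\lim_{n\to\omega}\lim_{m\to\omega}\frac{\rk_FT(X^{(m)},X^{(n)})}{mn}.
$$

\begin{theo}\label{theo:square}
Let $T$ be the $9\times9$ matrix over $\DC\otimes_K\DC$ whose entry in row $l$ and column $(j,j')\in\{1,2,3\}^2$ is $y_{lj}\otimes y_{lj'}$. Then $\rho_1(T)\le8$ and $\rho_2(T)=9$.
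\end{theo}

\begin{proof}
The matrix $T(X^{(m)},X^{(n)})$ represents the map
$$
(\ev_l\otimes\ev_l)_l:V_m\otimes V_n\to(F^m\otimes F^n)^9 .
$$
Fix $n$, and apply Lemma~\ref{lemm:interpolation} with $U=V_n$ and $\pi_l=\ev_l$. The nine maps fall into three jointly injective triples, so $\sum_l\dim_F\ev_l(U')\ge3\dim_FU'$ for every $U'$. Thus $\mu=0$, and the dimension of the kernel stays bounded as $m\to\infty$. Hence $\rho_2(T)=9$.

Now let $n=m$. The kernel consists of the polynomials in $s$ and $s'$, of degree less than $3m$ in each variable, which vanish at the points $(a_lq^i,a_lq^j)$ with $0\le i,j<m$. All these points are zeros of
$$
\prod_{|r|<m}(s-q^rs'),
$$
which has degree $2m-1$ in each variable. Its multiples provide a subspace of the kernel of dimension $(m+1)^2$. Hence $\rho_1(T)\le8$.
\end{proof}

\subsection{Commutative algebras}

It remains to encode the matrix $T$ in a commutative algebra.

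\begin{theo}\label{theo:wild}
Let $A$ be a finitely generated commutative $K$-algebra. Assume that $\dim_{A/\mf}\mf^e/\mf^{e+1}\ge11$ for some maximal ideal $\mf$ and some $e\ge1$. Then $\DC\otimes_KA$ has two different regular rank functions with the same restriction to $A$.
\end{theo}

\begin{proof}
Rename the generators of $\DC$ as $y_1,\dots,y_{10}$ and put $y_0=1$. Then $T=\sum_{\nu=0}^{10}T_\nu\otimes y_\nu$ with $T_\nu\in\Mat_9(\DC)$. Let $L=A/\mf$ and $\ell=[L:K]$, and choose $b_0,\dots,b_{10}\in\mf^e$ which are $L$-independent modulo $\mf^{e+1}$. There is a surjective homomorphism of $(A,\DC)$-bimodules
$$
\lambda:(\mf^e/\mf^{e+1})\otimes_K\DC\to L\otimes_K\DC\qquad\text{with}\qquad\lambda(b_\nu\otimes1)=1\otimes y_\nu .
$$
The bimodule $W=\bigl((A/\mf^{e+1})\otimes_K\DC\bigr)/\ker\lambda$ has finite dimension $N$ over $\DC$, so it gives a $K$-algebra homomorphism $\varphi:A\to\Mat_N(\DC)$. The element $b_\nu$ acts on $W$ as the composite
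$$
W\twoheadrightarrow W/\mf W=L\otimes_K\DC\xrightarrow{\ 1\otimes y_\nu\ }L\otimes_K\DC\cong\mf^eW\hookrightarrow W .
$$
Using a $K$-basis of $L$, we get $\varphi(b_\nu)=P\,(y_\nu I_\ell)\,Q$. Here $P$ is left invertible, $Q$ is right invertible, and neither depends on $\nu$.

Let $\sigma_i$ be the pullback of $\frac1N\rho_i$ along $1\otimes\varphi:\DC\otimes_KA\to\Mat_N(\DC\otimes_K\DC)$. The functions $\rho_1$ and $\rho_2$ agree on the division ring $1\otimes\DC$, so $\sigma_1$ and $\sigma_2$ agree on $A$. On the other hand, the factorization of $\varphi(b_\nu)$ gives
$$
\sigma_i\Bigl(\sum_\nu T_\nu\otimes b_\nu\Bigr)=\frac\ell N\,\rho_i(T).
$$
So $\sigma_1\ne\sigma_2$, by Theorem~\ref{theo:square}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{B} and~\ref{C}]
If $A$ has Krull dimension at least $2$, then it has a maximal ideal $\mf$ of height at least $2$, and $\dim_{A/\mf}\mf^e/\mf^{e+1}$ is unbounded. The division ring $\DC$ is a complete factor with center $K$, and by Theorem~\ref{theo:wild} the map $\PP(\DC\otimes_KA)\to\PP(A)$ is not injective. Together with Section~\ref{sect:Dedekind}, this proves Theorem~\ref{B}. Theorem~\ref{C} follows from Theorem~\ref{theo:square} and the case $A=K[x,y]$.
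\end{proof}

\begin{rem*}
The normality of $A$ is not needed for the negative half of Theorem~\ref{B}, but it cannot be dropped from the positive half. Indeed, Theorem~\ref{theo:wild} applies with $e=1$ to the one-dimensional domain $K[t^{11},t^{12},\dots,t^{21}]$. We have not determined which singular curves have the unique extension property. Nor do we know whether, in dimension at least $2$, every rank function on $A$ has at least one extension to $R\otimes_KA$ for every complete factor $R$.
\end{rem*}

\end{document}
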